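\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\local}{\textsf{LOCAL}\xspace}

\title{On the Awake Complexity of Sinkless Orientation\\ and Brooks' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\thispagestyle{empty}
\begin{abstract}
Sinkless orientation and $\Delta$-coloring are the standard examples of locally checkable problems that cannot be solved greedily. Even on graphs of constant degree, they need $\Omega(\log n)$ deterministic and $\Omega(\log\log n)$ randomized rounds in the \local model. The sleeping model measures energy instead of time, by charging a node only for the rounds in which it is awake. Greedy problems are known to admit sublogarithmic deterministic algorithms in that model. For these two problems, however, it has remained open whether sleeping gives any saving at all.

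We show that the saving is larger than any fixed number of exponentials. Our main tool is a procedure that turns clusters with $2t+2$ available edges into clusters with $2^t$ available edges, and keeps each node awake for a number of rounds that does not depend on $t$. It gives deterministic algorithms with awake complexity $O(\log^* n)$ for the following problems:
\begin{itemize}
\item Sinkless orientation, on all graphs.
\item Orientation with in-degree and out-degree differing by at most $5$, on graphs of constant degree.
\item $\Delta$-coloring as in Brooks' theorem, and $(2\Delta-2)$-edge coloring, for every constant $\Delta\ge3$.
\end{itemize}
The algorithms finish in $O(\log n\,(\log\log n)^2)$ rounds in total.
\end{abstract}
\end{titlepage}

\section{Introduction}

This paper shows that the known round lower bounds for sinkless orientation and $\Delta$-coloring do not carry over to energy. Both problems can be solved deterministically, the second for constant $\Delta$, with every node awake for only $O(\log^* n)$ rounds.

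\subsection{Sinkless Orientation and Brooks' Theorem}

An orientation of the edges of a graph is \emph{sinkless} if every node of degree at least $3$ has an outgoing edge. Every graph has one. In each component, choose either a cycle or a node of degree at most $2$, orient the cycle consistently, and orient a spanning forest toward the chosen object.

A solution cannot be built greedily, though. Suppose that all the neighbors of a node $v$ have oriented their edges toward it. Then $v$ can be satisfied only by reversing a path, and this path may have to be logarithmically long.

Coloring has a similar threshold. A graph of maximum degree $\Delta$ can be colored greedily with $\Delta+1$ colors. One color can almost always be saved:

\begin{theorem}[Brooks \cite{Brooks41}]
Let $\Delta\ge 3$. Every graph of maximum degree at most $\Delta$ that contains no $K_{\Delta+1}$ has a proper $\Delta$-coloring.
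\end{theorem}

With $\Delta$ colors, a partial coloring may again be impossible to extend without changes far away.

\subsection{Their Role in Distributed Complexity}

On graphs of constant degree, greedy problems such as $(\Delta+1)$-coloring and maximal independent set (MIS) take $O(\log^* n)$ rounds \cite{Linial92}. Sinkless orientation and $\Delta$-coloring lie in the next complexity class. Brandt et al.\ \cite{BFH16} proved a randomized lower bound of $\Omega(\log\log n)$ rounds for both. Chang, Kopelowitz, and Pettie \cite{CKP19} showed that the deterministic complexity of a locally checkable problem on such graphs is either $O(\log^* n)$ or $\Omega(\log n)$, so both problems need $\Omega(\log n)$ deterministic rounds. The same bounds hold for $(2\Delta-2)$-edge coloring \cite{CHLPU20}.

Sinkless orientation is the source of all these lower bounds. It is also a basic subroutine in algorithms for degree splitting and edge coloring \cite{GS17,GHKMSU20}. So it is the natural first test of whether the gap above $O(\log^* n)$ survives in another model.

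\subsection{Models and Prior Work}

\subsubsection{\local model}

The network is a graph $G$ with at most $n$ nodes. Nodes know $n$ and have distinct identifiers of $O(\log n)$ bits. In each synchronous round, every node can send a message of any size along each of its edges, and can then compute without restriction. All logarithms are to base $2$.

The round complexities of our problems are known. Ghaffari and Su \cite{GS17} solved sinkless orientation in $O(\log n)$ deterministic and $O(\log\log n)$ randomized rounds. For $\Delta$-coloring with constant $\Delta$, a line of work \cite{PS95,GHKM18} ended with the optimal algorithms of Bourreau, Brandt, and Nolin \cite{BBN25}. Jakob, Maus, and Schager \cite{JMS25} treat $(2\Delta-2)$-edge coloring.

\subsubsection{Sleeping model}

The sleeping model of Chatterjee, Gmyr, and Pandurangan \cite{CGP20} extends \local by letting an awake node go to sleep until a round of its choice. A sleeping node neither sends nor receives, and messages sent to it are lost. All nodes are awake in the first round. The \emph{awake complexity} of an algorithm is the largest number of rounds in which any one node is awake.

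Barenboim and Maimon \cite{BM21} showed that every decidable problem has deterministic awake complexity $O(\log n)$. This is tight for some global problems \cite{BM21,AMP24}. They also solved a class of greedy problems, including MIS and $(\Delta+1)$-coloring, with awake complexity $O(\log\Delta+\log^* n)$. Balliu, Fraigniaud, Olivetti, and Rabie \cite{BFOR24} gave a deterministic bound of $O(\sqrt{\log n}\,\log^* n)$ for the same class. With randomization, MIS and $(\Delta+1)$-coloring have awake complexity $O(\log\log n)$ \cite{DMP23,DFRZ24}.

None of these sublogarithmic results covers sinkless orientation or $\Delta$-coloring. To our knowledge, the best awake bounds for these problems were their round complexities. In the deterministic case this is $O(\log n)$, the same as the cost of collecting the entire graph at one node.

\subsection{Our Approach}

\subsubsection{A doubling argument}

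Consider first a graph whose edges form $t$ perfect matchings, and process the matchings in order. Call a node \emph{alive} while it has no outgoing edge. If an edge has two alive endpoints, one of them takes the edge and the other stays alive. If it has one alive endpoint, that endpoint takes it. A node that is alive after $i$ matchings is then the root of a tree of $2^i$ nodes. This is a special case of the greedy argument of Balliu et al.\ \cite{BKK23} for nodes of logarithmic degree.

We use the argument for small $t$ as well. If each node holds one further edge in reserve, then each surviving tree has $2^t$ unused edges. We can regard the tree as a single node of exponentially larger degree, and repeat. Raising the degree by contraction goes back to Ghaffari and Su \cite{GS17}. With exponential growth, the trees would have more than $n$ nodes after $\log^* n+O(1)$ phases, so none survives.

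\subsubsection{Many steps in one pass}

A contracted node is really a tree of $G$, which we call a cluster. The usual simulation \cite{BM21,BFOR24} wakes the whole cluster for each step, so $t$ matchings would cost $\Theta(t)$ awake rounds.

However, each step involves only one of the edges leaving the cluster. Suppose that the cluster uses these edges in the order of an Euler tour of its tree \cite{TV85}. Then its state can be carried along the tour, and each tree edge is crossed only twice over all $t$ steps.

\subsubsection{Agreeing on times}

The difficulty is that an edge between two clusters usually has different positions in their two tours. The clusters cannot reorder their edges freely without losing the bound on crossings.

We therefore do not match adjacent clusters directly. We divide the clusters into \emph{players}, which number their edges in tour order, and \emph{relays}. A relay with more edges than there are numbers sees some number twice. It connects the two players concerned, who already agree on when to meet. Any cluster that this process leaves without a partner has an edge that nobody else needs, and can take that edge at once.

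\subsubsection{From orientations to colorings}

For $\Delta$-coloring we reduce to a constant number of sinkless orientation instances. The reduction uses degree-choosable subgraphs and pairs of equally colored neighbors, as in \cite{GHKM18}. Its outline follows the reduction of \cite{BBN25} to the hypergraph version of sinkless orientation \cite{BMNSU25}. We give a short self-contained version for constant $\Delta$.

\section{Our Results}

For sinkless orientation we allow $G$ to have parallel edges, but no loops. Call a node \emph{needy} if its degree is at least $3$. At the start, each needy node \emph{marks} three of its edges. A node \emph{claims} an edge when it decides to orient that edge outward. Our goal is for every needy node to claim an edge, with no edge claimed twice.

A \emph{cluster} is a tree of needy nodes, whose edges are marked by both endpoints, together with a set of \emph{ports}. A port is a pair $(v,e)$, where $v$ is in the tree and $e$ is a non-tree edge marked by $v$. In a family of node-disjoint clusters, a port is \emph{shared} if a different cluster also has a port on its edge.

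\begin{definition}\label{def:config}
An \emph{$(s,D)$-configuration} consists of a family of node-disjoint clusters, and one claimed edge for each needy node outside the clusters, such that:
\begin{itemize}
\item No edge is claimed twice, and no edge of a port is claimed.
\item Every cluster has at least $s$ ports, or has a port that is not shared.
\item Every path in the tree of a cluster has at most $D$ nodes.
\item Every node in a cluster knows the tree and the ports of that cluster.
\end{itemize}
\end{definition}

All of our algorithms rest on the following lemma.

\begin{lemma}[Exponential growth]\label{lem:main}
Let $t,D\ge1$ be known to all nodes. There is a deterministic algorithm that transforms any $(2t+2,D)$-configuration into a $(2^t,(4t+3)D)$-configuration, with these properties:
\begin{itemize}
\item Every new cluster has at least $2^t$ nodes.
\item Every node is awake for $O(1)$ rounds, independently of $t$, $D$, and the degrees of $G$.
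\item The algorithm takes $O(tD)$ rounds.
\end{itemize}
\end{lemma}

Repeating it solves sinkless orientation, with no restriction on the degrees.

\begin{theorem}\label{thm:so}
A sinkless orientation of any graph can be computed deterministically with awake complexity $O(\log^* n)$, in $O(\log n\,(\log\log n)^2)$ rounds.
\end{theorem}

This improves on both the deterministic bound of $O(\log n)$ and the randomized bound of $O(\log\log n)$. The number of rounds is optimal for a deterministic algorithm up to the factor $(\log\log n)^2$.

On graphs of constant degree, the orientation can be made nearly balanced.

\begin{theorem}\label{thm:split}
For every constant $\Delta$, graphs of maximum degree at most $\Delta$ can be oriented so that the in-degree and out-degree of each node differ by at most $5$, within the bounds of Theorem~\ref{thm:so}.
\end{theorem}

Our last result brings the awake complexity of Brooks' theorem down to the round complexity of $(\Delta+1)$-coloring.

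\begin{theorem}\label{thm:brooks}
For every constant $\Delta\ge3$, the following can be computed on simple graphs of maximum degree at most $\Delta$, within the bounds of Theorem~\ref{thm:so}:
\begin{itemize}
\item A proper $\Delta$-coloring, if the graph contains no $K_{\Delta+1}$.
\item A proper $(2\Delta-2)$-edge coloring.
\end{itemize}
\end{theorem}

\section{Analysis}

We now prove Lemma~\ref{lem:main}. Sections~\ref{sec:channels} and~\ref{sec:tournament} describe what the clusters do. Sections~\ref{sec:exchange} and~\ref{sec:schedule} show how their nodes carry this out.

The \emph{name} of a cluster is the smallest identifier in it. A tree \emph{leaves through} a port $(v,e)$ when $v$ claims $e$, and each of its other nodes claims the first edge of its tree path to $v$. Choices that we leave unspecified are made by any fixed rule.

\subsection{Players, Relays, and Channels}\label{sec:channels}

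Fix a $(2t+2,D)$-configuration. Throughout, ``shared'' refers to this starting configuration. A shared port \emph{points up} if the cluster at its other end has a larger name, and \emph{points down} otherwise.

\paragraph{Step 1: roles.}
A cluster with a port that is not shared leaves through that port. Every other cluster has at least $2t+2$ ports, all of them shared.
\begin{itemize}
\item If at least $t+2$ of them point up, the cluster becomes a \emph{relay} and \emph{keeps} $t+2$ of those ports.
\item Otherwise at least $t+1$ point down. The cluster becomes a \emph{player} and keeps $t+1$ of those ports.
\end{itemize}
Ports that are not kept are never used again. A shared edge points up at one end and down at the other. Hence an edge that is kept at both ends joins a relay to a player.

Each player $P$ roots its tree at its smallest identifier and lists its nodes in preorder. It gives its kept ports the \emph{labels} $1,\dots,t+1$ in the order of their nodes. We write $x_i(P)$ for the node of the port with label $i$.

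\paragraph{Step 2: channels.}
If a relay has a kept port whose edge is not kept at the other end, it leaves through that port. Otherwise, each of its $t+2$ kept edges has a label in $\{1,\dots,t+1\}$ at the other end. The relay chooses two of these edges that have the same label $i$. They lead to different players, since the labels within a player are distinct.

We call the relay together with these two edges an \emph{$i$-channel}, and we call the two players its \emph{ends}. The relay makes no further use of its other ports.

Next, a player that has a kept port whose edge lies in no channel leaves through that port. The remaining players are the \emph{entrants}. Each entrant is an end of exactly one $i$-channel for every $i\in\{1,\dots,t+1\}$.

\paragraph{Step 3: reserves.}
Consider a $(t+1)$-channel with relay $R$. If neither end is an entrant, $R$ leaves through one of the two channel edges.

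Otherwise, choose an end $P$ that is an entrant, and \emph{attach} $R$ to $P$ by making the channel edge between them a tree edge. The port of $R$ on the other channel edge becomes the \emph{reserve} of $P$. If the other end $P'$ is also an entrant, then its reserve is its own port with label $t+1$.

Every entrant now has exactly one reserve, and different entrants have different reserves. Two reserves may be the two ports on one edge.

\subsection{The Tournament}\label{sec:tournament}

\paragraph{Step 4: matches.}
Initially the entrants are \emph{alive}, and no other player is. Each alive player has a \emph{team}. This is a tree, which initially consists of the player and the relay attached to it, if there is one.

For $i=1,\dots,t$ in turn, a \emph{match} is played on every $i$-channel. Let $R$ be its relay and let $P,P'$ be its ends.
\begin{enumerate}
\item If both ends are alive, the two channel edges join their teams and $R$ into one tree. This becomes the team of the end with the smaller name. The other end is no longer alive.
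\item If only $P$ is alive, its team leaves through the port of $P$ with label $i$, and $P$ is no longer alive. The relay leaves through its channel edge to $P'$. The case in which only $P'$ is alive is symmetric.
\item If neither end is alive, the relay leaves through one of the channel edges.
\end{enumerate}
No player is an end of two $i$-channels, so the matches for one value of $i$ do not interfere with each other.

The new clusters are the teams of the players that are alive at the end. The ports of a new cluster are the reserves of the entrants in it.

\begin{lemma}\label{lem:claims}
Every original cluster either leaves, alone or as part of a team, or lies in a new cluster. No edge is claimed twice, and no edge of a reserve is claimed or becomes a tree edge.
\end{lemma}

\begin{proof}
A player either leaves in Step 2 or starts a team. A relay either leaves in Step 2 or lies in exactly one channel. In the latter case it leaves or joins a team when that channel is handled. A team that does not survive either leaves or becomes part of another team. This proves the first statement.

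A tree edge is claimed only when its tree leaves, and then by just one endpoint. Say that the edge of an original port is \emph{used} when a tree leaves through it or when it becomes a tree edge. No such edge was claimed at the start, so it suffices to show that none is used twice.

An edge that is not shared can be used only in Step 1, by the one cluster that has a port on it. A shared edge can be used only through a kept port. If it is kept at just one end, then it lies in no channel, and only the cluster at that end can use it, in Step 2.

Finally, let $e$ be kept at both ends. A relay that leaves in Step 2 does not use $e$. If $e$ lies in no channel, then only its player can use it, in Step 2. If $e$ lies in a channel, then it is not used in Step 2. It can be used only when its channel is handled in Step 3 or Step 4, and every case there uses each channel edge at most once.

The edge of a reserve lies in a $(t+1)$-channel, and Step 3 leaves it unused.
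\end{proof}

\begin{lemma}\label{lem:growth}
Every new cluster contains exactly $2^t$ entrants, and every path in its tree has at most $(4t+3)D$ nodes.
\end{lemma}

\begin{proof}
Contract each original cluster to a point. We claim that after the matches on the $i$-channels, the team of each alive player $P$ contains $2^i$ entrants, and all its points are within distance $2i+1$ of $P$.

This holds for $i=0$. An alive player has a match for every $i$, and stays alive only in case 1. In that case its team gains another team with $2^{i-1}$ entrants, whose player is at distance $2$ from $P$. This proves the claim.

It follows that a path in a new cluster meets at most $2(2t+1)+1=4t+3$ original clusters. It has at most $D$ nodes in each of them.
\end{proof}

\subsection{Communication Between Adjacent Clusters}\label{sec:exchange}

From now on, every message contains everything that its sender knows. All communication in this section and the next is along the original clusters. Their nodes take part until the end of the phase, even if they have already left.

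The following primitive is standard \cite{BM21,BFOR24}. We call it an \emph{exchange}.

\begin{lemma}\label{lem:exchange}
In $2D$ rounds, with each node awake for at most $5$ of them, every node of a cluster $C$ can learn everything known to the nodes of $C$ and to their neighbors in other clusters.
\end{lemma}

\begin{proof}
In the first round, all nodes in clusters wake and send to their neighbors. Root each tree at its smallest identifier, so that depths are at most $D-1$.

A node at depth $j\ge1$ sends to its parent in round $1+D-j$, and receives from its parent in round $D+j$. The upward messages bring everything to the root, and the downward messages distribute it. After the first round, a node is awake twice for its parent and twice for its children.
\end{proof}

Five exchanges suffice for Steps 1--3:
\begin{enumerate}
\item Clusters learn which of their ports are shared, and the names at the other ends. This determines Step 1.
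\item Relays learn which of their edges are kept at the other end, and with which labels. This determines the channels.
\item Players learn their channels, including the trees of the relays. This determines the entrants.
\item Relays learn which of their ends are entrants. This determines Step 3.
\item Entrants learn their attached relays and their reserves.
\end{enumerate}
Each decision of a cluster uses information known to all of its nodes, so they all reach the same decision.

\subsection{Scheduling the Tournament}\label{sec:schedule}

We cannot afford an exchange for each of the $t$ sets of matches. Instead we use a fixed \emph{forward schedule} of $t$ blocks, each of $2D$ rounds. Block $i$ has two parts:
\begin{itemize}
\item In the first $D-1$ rounds, if $i\ge2$, each player $P$ passes a message along its tree path from $x_{i-1}(P)$ to $x_i(P)$.
\item In the remaining $D+1$ rounds, each $i$-channel with ends $P,P'$ passes one message in each direction. The messages follow the path from $x_i(P)$ through the tree of the relay to $x_i(P')$.
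\end{itemize}
Messages move along one edge per round. The two kinds of path have at most $D-1$ and $D+1$ edges respectively, so the messages arrive in time. A node is awake only when a message crosses one of its edges.

The schedule does not depend on the outcomes of the matches. Every node can compute its own part after the five exchanges.

\begin{lemma}\label{lem:awake}
Each node is awake for at most $6$ rounds of the forward schedule.
\end{lemma}

\begin{proof}
Consider a tree edge of a player $P$. The nodes below it are consecutive in preorder, so the labels of their ports form an interval. The edge lies on the path from $x_{i-1}(P)$ to $x_i(P)$ only if exactly one of $i-1$ and $i$ is in this interval. That happens for at most two values of $i$.

A channel edge, or a tree edge of a relay, lies on the path of at most one channel. So it also carries at most two messages.

Every edge in the schedule is marked by both of its endpoints, and each node has marked only three edges.
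\end{proof}

\begin{lemma}\label{lem:forward}
At the end of block $i$, every node on the path of an $i$-channel knows the outcome of its match, including the teams involved.
\end{lemma}

\begin{proof}
We show by induction that after the first part of block $i$, the node $x_i(P)$ knows whether $P$ is alive and, if so, its team and the reserves in that team. For $i=1$ this follows from the five exchanges. A player that is not an entrant is never alive, and all its nodes know this.

The second part of block $i$ brings this information from both ends of each $i$-channel to every node on its path. This determines the outcome of the match. If $P$ is an entrant and $i<t$, then $x_i(P)$ lies on such a path, and it passes the outcome to $x_{i+1}(P)$ in the next block.
\end{proof}

A player that joined another team early does not yet know what became of that team. To tell it, we run the \emph{backward schedule}. This is the forward schedule with the order of the rounds reversed, and with every message sent in the opposite direction. It also keeps each node awake for at most $6$ rounds.

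\begin{lemma}\label{lem:backward}
After the forward schedule, the backward schedule, and two more exchanges, every node of an original cluster knows either the edge it claims or its new cluster.
\end{lemma}

\begin{proof}
Clusters that leave in Steps 1--3 already know their claims. If a relay leaves in Step 4, then one of its nodes knows this by Lemma~\ref{lem:forward}. The first exchange informs the rest.

Now consider a team that leaves in block $i$, or that survives block $i=t$. Let $P$ be the player it belongs to. By Lemma~\ref{lem:forward}, the node $y=x_i(P)$ knows the team and its fate at the end of the forward schedule.

Take any other player $Q$ in the team. Its own team was merged, in some block $j$, into the team of a player $Q'$. In that block a message went from $x_j(Q)$ through the relay of the match to $x_j(Q')$. From there, messages followed the ports of $Q'$ in order. If $Q'=P$, they reached $y$. If not, they reached the port at which the team of $Q'$ was later merged, and we repeat the argument with $Q'$.

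Thus the forward schedule contains a chain of messages, sent in increasing rounds, from $x_j(Q)$ through that relay to $y$. The backward schedule contains the reverse chain, again in increasing rounds. This chain carries the knowledge of $y$ to a node of the relay and to a node of $Q$.

The first exchange therefore informs all nodes of every player in the team, and of every relay that joined the team in Step 4. The second exchange informs the relays attached in Step 3.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Run five exchanges, the forward schedule, the backward schedule, and two exchanges. Each node is awake for at most $7\cdot5+2\cdot6=47$ rounds, and there are $14D+4tD$ rounds in total.

The new clusters are node-disjoint trees. Their new tree edges are channel edges, which are marked by both endpoints. By Lemma~\ref{lem:claims}, every needy node outside the new clusters has claimed an edge, no edge is claimed twice, and the edges of the new ports are unclaimed non-tree edges.

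By Lemma~\ref{lem:growth}, every new cluster has $2^t$ ports and at least $2^t$ nodes, and its paths have at most $(4t+3)D$ nodes. By Lemma~\ref{lem:backward}, its nodes know its tree and its ports.
\end{proof}

\section{Algorithms}

We will use one more standard tool. On a graph of constant degree, and for any constant $q$, a maximal set of \emph{centers} at pairwise distance greater than $q$ can be found in $O(\log^* n)$ rounds \cite{Linial92}.

Assign each node to its nearest center, breaking ties by the identifiers of the centers. We call the resulting sets the \emph{$q$-cells}. A $q$-cell contains the ball of radius $\lfloor q/2\rfloor$ around its center. It also contains a shortest path, of length at most $q$, from each of its nodes to that center.

\subsection{Sinkless Orientation}

Let $a_0=\max\{4,\lfloor\log n\rfloor+1\}$, and let $a_{j+1}=\lceil\log(2a_j+2)\rceil$. If $a_j\ge5$, then $4\le a_{j+1}<a_j$. Let $k$ be the first index with $a_k=4$, so that $k\le\log^* n+O(1)$.

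\begin{algorithm}[H]
\caption{Sinkless orientation}\label{alg:so}
\begin{algorithmic}
\State Each needy node marks three of its edges
\State Compute a $(10,29)$-configuration
\For{$j=k,k-1,\dots,0$}
\State Apply Lemma~\ref{lem:main} with $t=a_j$
\EndFor
\State All nodes wake and announce their claims
\State Orient each claimed edge away from its claimant, and the other edges by identifier
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:so}]
We first build the initial configuration. Let $G_0$ consist of the needy nodes and the edges marked by both endpoints. It has maximum degree at most $3$. Compute its $14$-cells, and take a breadth-first tree of each cell as a cluster. Paths in these trees have at most $29$ nodes.

Let the ports of a cluster be all pairs $(v,e)$ with $v$ in the cluster and $e$ a non-tree edge marked by $v$. A cluster with $m$ nodes then has $3m-2(m-1)=m+2$ ports. If $m\ge8$, this is at least $10$.

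If $m\le7$, then the ball of radius $7$ around the center has at most $7$ nodes, so it is a whole component of $G_0$. In this case no port of the cluster is shared. We have therefore obtained a $(10,29)$-configuration in $O(\log^* n)$ rounds.

Each application of Lemma~\ref{lem:main} is valid, because $2a_k+2=10$ and $2^{a_{j+1}}\ge 2a_j+2$. After the last one, any cluster would have at least $2^{a_0}>n$ nodes, so there are no clusters. Every needy node has then claimed an edge, and no edge is claimed twice. Hence the orientation is sinkless.

Each of the $k+1$ applications costs $O(1)$ awake rounds, so the awake complexity is $O(\log^* n)$. The length of every application depends only on $n$, so all nodes know when to wake for the final round.

The application with $t=a_j$ has $D=29\prod_{i>j}(4a_i+3)$. The running times grow geometrically, so their sum is
\[
O\Bigl(\,\prod_{i=0}^{k}(4a_i+3)\Bigr).
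\]
Here $a_0=O(\log n)$ and $a_1=O(\log\log n)$. The other factors multiply to at most $(O(\log\log\log n))^{k}=O(\log\log n)$. This gives $O(\log n\,(\log\log n)^2)$ rounds.
\end{proof}

\subsection{Virtual Graphs and Balanced Orientations}

In the rest of the paper $\Delta$ is constant, and hidden constants may depend on it.

A \emph{virtual graph} is a multigraph in which each node has a \emph{host} in $G$. We require that, for some constant $c$, each node of $G$ hosts at most $c$ virtual nodes, and adjacent virtual nodes have hosts within distance $c$. Each host knows its virtual nodes and their edges. A virtual node is identified by the identifier of its host together with an index.

\begin{lemma}\label{lem:virtual}
A deterministic algorithm in the sleeping model can be run on a virtual graph with a constant-factor increase in both awake complexity and rounds.
\end{lemma}

\begin{proof}
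For a virtual node $u$, let $B_u$ be the ball of radius $c$ around its host. Every node of $B_u$ keeps a copy of the state of $u$. These copies are set up in $c$ rounds.

Each virtual round is replaced by $2c$ real rounds. If $u$ is awake in that virtual round, all nodes of $B_u$ stay awake and forward everything they know.

The ball $B_u$ is connected and has diameter at most $2c$. It contains the hosts of all neighbors of $u$, and these hosts know what those neighbors send, if anything. So every node of $B_u$ can update its copy. Each real node lies in only $O(1)$ of the balls $B_u$.
\end{proof}

Theorem~\ref{thm:split} now follows by the path-joining method of Ghaffari et al.\ \cite{GHKMSU20}.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We maintain a partition of the edges into trails, starting with single edges. A trail that becomes closed is set aside.

In one iteration, each node divides the trail ends that it holds into triples and at most two singletons. These are the nodes of a virtual graph, whose edges are the open trails. Compute a sinkless orientation of this graph.

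A node of $G$ that holds at least $6$ ends now has at least two outgoing trails. It joins two of them into one trail, which reduces its number of ends by $2$. Each trail is outgoing at only one end, so the maximum length of a trail at most doubles.

After $\Delta$ iterations, every node holds at most $5$ ends, and all trails have length at most $2^\Delta$. Orient each trail consistently, which takes $O(1)$ rounds. Only the ends of open trails contribute to the difference between in-degree and out-degree.
\end{proof}

\subsection{\texorpdfstring{$\Delta$}{Delta}-Coloring}

Let $G$ be a simple graph of maximum degree at most $\Delta$ with no $K_{\Delta+1}$, where $\Delta\ge3$. A \emph{Gallai tree} is a connected graph in which every block is a clique or an odd cycle.

\begin{theorem}[Borodin \cite{Borodin77}; Erd\H{o}s, Rubin, and Taylor \cite{ERT79}]\label{thm:choosable}
Let $K$ be a connected graph in which each node $v$ has a list of at least $\deg_K(v)$ colors. If some node $v$ has more than $\deg_K(v)$ colors, or if $K$ is not a Gallai tree, then $K$ has a proper coloring from the lists.
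\end{theorem}

Call a set $X$ of nodes \emph{rigid} if $G[X]$ is a Gallai tree and every node of $X$ has degree $\Delta$ in $G$.

We apply Theorem~\ref{thm:choosable} to a connected set $X$ of uncolored nodes. Give each node the colors that its colored neighbors do not use. Then any proper partial $\Delta$-coloring extends to $X$, provided that $X$ is not rigid or has an uncolored neighbor outside it.

We need two facts about rigid sets.

\begin{lemma}\label{lem:leak}
If $X$ is rigid, then at least $|X|/4$ of its nodes have a neighbor outside $X$.
\end{lemma}

\begin{proof}
This is clear if $|X|=1$. Otherwise, form the tree $T$ whose vertices are the nodes and the blocks of $G[X]$, with each node joined to the blocks that contain it. Let $\ell$ be the number of leaves of $T$.

A leaf is a node that lies in only one block. That block is a cycle or a clique on at most $\Delta$ nodes. So the node has at most $\Delta-1$ neighbors in $X$, and at least one outside.

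The vertices of degree at least $3$ in $T$ satisfy $\sum(\deg-2)=\ell-2$. Hence at most $3\ell$ edges of $T$ are incident to them. A node with all its neighbors in $X$ lies in at least three blocks, or in a block with at least three nodes. In either case it is an endpoint of one of these edges.

Each edge of $T$ has only one node of $X$ as an endpoint. So at most $3\ell$ nodes have no neighbor outside $X$, while at least $\ell$ nodes have one.
\end{proof}

\begin{lemma}\label{lem:site}
Let $Z$ be a rigid set that contains the ball of radius $2$ around a node $z$, and let $y$ be at distance $2$ from $z$. Then there is a path $\Pi$ in $G[Z]$ that starts at $y$, and a proper $\Delta$-coloring of $Z\setminus\Pi$, such that the last node of $\Pi$ has two neighbors of the same color.
\end{lemma}

\begin{proof}
Let $x$ be a common neighbor of $y$ and $z$. Suppose that both $N(x)\setminus\{y\}$ and $N(z)\setminus\{x\}$ are cliques. Then $Q=\{z\}\cup (N(z)\setminus\{x\})$ is a clique on $\Delta$ nodes.

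Any node of $N(x)\setminus\{y,z\}$ is adjacent to $z$, so $x$ has at least two neighbors in $Q$. Thus $Q\cup\{x\}$ is $2$-connected, has at least four nodes, and contains a triangle. Its block in $G[Z]$ is not a cycle, so it is a clique. This gives a $K_{\Delta+1}$, a contradiction.

So one of the two sets contains non-adjacent nodes $u$ and $w$. Take $\Pi=(y,x)$ if it is the first set, and $\Pi=(y,x,z)$ otherwise. In both cases $u$ and $w$ lie outside $\Pi$ and are adjacent to its last node, which we call $v$. It remains to color $G[Z]$ so that $u$ and $w$ have the same color, and then to uncolor $\Pi$.

Every block of $G[Z]$ is $\Delta$-colorable. Any coloring of one block extends to all of $G[Z]$, by adding the other blocks one at a time and permuting their colors.

If the edges $vu$ and $vw$ lie in the same block, then that block is an odd cycle of length at least $5$. It has a $3$-coloring in which $u$ and $w$ agree, and we extend this coloring.

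Otherwise, $u$ and $w$ lie in different components of $G[Z]-v$. Take any $\Delta$-coloring of $G[Z]$, and swap the colors of $u$ and $w$ within the component of $w$. Neither of these is the color of $v$, so the coloring stays proper.
\end{proof}

\paragraph{Sites and parts.}
We fix the constants
\[
h=\lceil\log\Delta^3\rceil,\qquad \delta=3^h,\qquad r=4\Delta^3\delta+4,\qquad M=\delta\Delta^{r+3}.
\]
Compute a maximal set of centers at pairwise distance greater than $r$. Take the ball of radius $2$ around each center, and let $H$ be the graph that remains when these balls are removed.

A \emph{site} consists of one ball, together with all components of $H$ that are adjacent to that ball and to no other. Divide the remaining components of $H$ into $2(M+r)$-cells, with distances measured in $H$. We call these cells \emph{parts}.

Every node of $H$ has a path of length at most $r$ to a center. The first ball on that path is adjacent to the node's component of $H$. It follows that each site lies within distance $r+2$ of its center.

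So the sites and parts partition the nodes into connected sets of constant size, and they can be computed in $O(\log^* n)$ rounds. No two sites are adjacent. Every edge that leaves a site starts at distance exactly $2$ from its center, so at most $\Delta^3$ edges leave each site.

\begin{lemma}\label{lem:many}
Every rigid part is adjacent to at least $\delta$ sites.
\end{lemma}

\begin{proof}
Let $X$ be a rigid part, and let $B$ be the ball of radius $M$ in $H$ around its center.

If $|B|<M$, then $B$ is a whole component of $H$, and $X=B$. This component is adjacent to two balls, which are at distance at least $r-3$ from each other. So $|X|\ge r-4$. By Lemma~\ref{lem:leak}, at least $(r-4)/4=\Delta^3\delta$ edges leave $X$. They all lead to sites, so they reach at least $\delta$ sites.

Suppose instead that $|B|\ge M$. From any node of $B$, follow a path of length at most $r$ to the center of a site, and stop at the first ball. The nodes passed before this point are within distance $M+r$ in $H$ of the center of $X$, so they lie in $X$.

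Hence every node of $B$ is within distance $r+2$ of the center of a site adjacent to $X$. At most $\Delta^{r+3}$ nodes are this close to any one center. So there are at least $M/\Delta^{r+3}=\delta$ such sites.
\end{proof}

\begin{lemma}\label{lem:assign}
Using $h$ sinkless orientations of virtual graphs, and $O(1)$ further rounds, we can assign an adjacent site to each rigid part so that no site is assigned twice.
\end{lemma}

\begin{proof}
Each rigid part starts with a \emph{request} to each of $\delta=3^h$ adjacent sites. A site receives at most $\Delta^3\le2^h$ requests. We discard requests in $h$ stages. After stage $j$, each rigid part will have exactly $3^{h-j}$ requests, and each site will have at most $2^{h-j}$.

In one stage, each part divides its requests into triples, which become virtual nodes. Each site divides its requests into pairs, with at most one request left over. A pair becomes an edge between the two triples that contain its requests. A request that is left over becomes an edge from its triple to a new virtual node of degree $1$.

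Compute a sinkless orientation of this graph. Each triple has degree $3$, so it has an outgoing edge. It keeps the request belonging to one such edge and discards the other two.

Each part keeps exactly a third of its requests. At most one request from each pair is kept, so each site keeps at most half of its requests, rounded up. After $h$ stages, the remaining requests form the assignment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brooks}]
Compute the sites, the parts, and the assignment of Lemma~\ref{lem:assign}. Then color in three stages.

\begin{enumerate}
\item Each rigid site that is assigned to a part chooses one of its nodes $y$ with a neighbor in that part. It colors itself by Lemma~\ref{lem:site}, leaving the path $\Pi$ uncolored. Each unassigned rigid site takes any $\Delta$-coloring of itself. Sites that are not rigid stay uncolored. Since no two sites are adjacent, this creates no conflicts.

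\item The adjacency graph of the parts has constant degree, so it can be properly colored with $O(1)$ colors in $O(\log^* n)$ rounds. Process these color classes in turn. Each part is either not rigid, or has an uncolored neighbor in its assigned site. So the $\Delta$-coloring extends to it by Theorem~\ref{thm:choosable}.

\item Extend the coloring to the sites that are not rigid, again by Theorem~\ref{thm:choosable}. Color each path $\Pi$ greedily, starting from $y$. Every node of $\Pi$ except the last has an uncolored neighbor when its turn comes. The last has two neighbors of the same color. So a color is always available.
\end{enumerate}

Apart from the $h=O(1)$ sinkless orientations, all of this takes $O(\log^* n)$ rounds, during which every node may stay awake. The bounds for $\Delta$-coloring now follow from Theorem~\ref{thm:so} and Lemma~\ref{lem:virtual}.

For edge coloring, we apply this result to the line graph, using Lemma~\ref{lem:virtual} again. The line graph has maximum degree at most $2\Delta-2$. Its cliques have at most $\Delta$ nodes, so it contains no $K_{2\Delta-1}$.
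\end{proof}

\section{Conclusions and Open Problems}

Sinkless orientation and $\Delta$-coloring need logarithmically many deterministic rounds, but we have shown that $O(\log^* n)$ awake rounds suffice. The reason is that a cluster can make a long sequence of dependent decisions for a constant cost per node, as long as it uses its edges in tour order.

We have not proved a lower bound, and we do not know whether $O(\log^* n)$ is optimal. In our algorithm the bound arises from the number of phases as well as from the initial symmetry breaking, so removing the latter would not improve it.

Our coloring result is for constant $\Delta$. When $\Delta$ is large, many virtual edges pass through one real node and need it at different times. It would be interesting to reach $O(\log\Delta+\log^* n)$, the bound known for $(\Delta+1)$-coloring \cite{BM21}. We have also made no attempt to keep messages small.

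Finally, the tournament relies on a special feature of sinkless orientation: a cluster is satisfied by any one of its ports. General instances of the Lov\'asz Local Lemma have no such feature. Whether they too can be solved with awake complexity $O(\log^* n)$ on graphs of constant degree remains open.

\end{document}
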